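\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\diag}{diag}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hK}{\widehat{\mathcal{K}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Ladder equations for multiple orthogonal polynomials: general form and converse theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove ladder equations and compatibility conditions for the type I and type II multiple orthogonal polynomials of $r$ arbitrary moment functionals, assuming only that the indices in question are normal. We then determine when the coefficients can be taken rational of bounded degree. On the step-line this happens if and only if the functionals solve a Pearson system, and if and only if the type II polynomials solve linear differential equations of order at most $2r+1$ with coefficients of bounded degree. The number $2r+1$ is optimal. For $r=1$ we show that such equations of order at most five characterize the Laguerre-Hahn class, which proves a conjecture of Magnus. An example built on the Fibonacci numbers shows that this fails for order six.

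\vspace{2mm}\textbf{Keywords:} Ladder operators, multiple orthogonal polynomials, semiclassical functionals, Laguerre-Hahn class, differential Galois theory.
\end{abstract}

\section{Introduction}

\subsection{Multiple orthogonal polynomials}

Multiple orthogonal polynomials share their orthogonality conditions among several measures; see \cite[Chapter 23]{Ismail} for an introduction. We allow arbitrary linear functionals $u_1,\ldots,u_r$ on $\mathbb{C}[t]$ in place of measures. A multi-index $\vec n$ of size $|\vec n|=n_1+\cdots+n_r$ is \emph{normal} if no nonzero polynomial $p$ of degree less than $|\vec n|$ satisfies
\begin{equation}\label{orth}
\langle u_k,t^ip\rangle=0,\qquad 0\le i<n_k,\quad 1\le k\le r.
\end{equation}
By transposition, it is equivalent that no nonzero $(q_1,\ldots,q_r)$ with $\deg q_k<n_k$ has $\sum_k\langle u_k,t^iq_k\rangle=0$ for all $i<|\vec n|$.

Let $e_0,\ldots,e_r$ be the standard columns of $\mathbb{C}^{r+1}$. For a normal index with positive entries there are a unique polynomial column $\bP=\bP_{\vec n}$ and unique polynomial rows $\bA_k=\bA_{\vec n,k}$, $1\le k\le r$, such that
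\begin{align}
\bP&=t^{|\vec n|}e_0+\text{lower terms}, &
\langle u_k,t^i\bP\rangle&=\delta_{i,n_k-1}\,e_k\quad (i<n_k),\label{defP}\\
\bA_k&=t^{n_k}e_k^T+\text{lower terms}, &
\sum_k\langle u_k,t^i\bA_k\rangle&=-\delta_{i,|\vec n|-1}\,e_0^T\quad (i<|\vec n|).\label{defA}
\end{align}
The zeroth entry of $\bP$ is the monic \emph{type II polynomial} $P_{\vec n}$. The zeroth entries of $-\bA_1,\ldots,-\bA_r$ are the \emph{type I polynomials} $A_{\vec n,k}$. Suppose that the neighboring indices $\vec n\pm\vec e_j$ are normal too. Put $h_j=\langle u_j,t^{n_j-1}P_{\vec n-\vec e_j}\rangle$ and $H=\diag(1,h_1,\ldots,h_r)$. Then
\begin{align*}
H\bP&=(P_{\vec n},P_{\vec n-\vec e_1},\ldots,P_{\vec n-\vec e_r})^T,\\
\bA_kH^{-1}&=(-A_{\vec n,k},\,a_{\vec n,1}A_{\vec n+\vec e_1,k},\ldots,a_{\vec n,r}A_{\vec n+\vec e_r,k}),
\end{align*}
where $a_{\vec n,j}=\langle u_j,t^{n_j}P_{\vec n}\rangle/h_j$ are the nearest-neighbor recurrence coefficients.

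The \emph{step-line} consists of the indices with $n_1\ge\cdots\ge n_r\ge n_1-1$. Such an index is determined by its size $n$, and we then write $P_n$, $\bP_n$, etc.

\subsection{Recurrence relations}

Put
\[
\Pi_{\vec n}=(\bP,-\bQ_1,\ldots,-\bQ_r),\qquad
\bQ_k(x)=\Big\langle u_k,\frac{\bP(x)-\bP(t)}{x-t}\Big\rangle .
\]
This polynomial matrix has determinant one (Section \ref{sec:RH}). Hence $T_{\vec m,\vec n}=\Pi_{\vec m}\Pi_{\vec n}^{-1}$ is a polynomial matrix, and $\bP_{\vec m}=T_{\vec m,\vec n}\bP_{\vec n}$. For $\vec m=\vec n+\vec e_l$ this is the matrix form of the nearest-neighbor recurrence relations \cite{WVA}.

\subsection{Ladder equations and differential equations}

Ladder equations express $\bP'$ in terms of $\bP$. For one weight they were obtained by Chen and Ismail \cite{CI}. Filipuk, Van Assche and Zhang \cite{FVZ} extended them to $r$ differentiable weights that vanish at the endpoints of their supports, assuming that all indices are normal and that the functions $x^iw_k$ are linearly independent. For $r=1$, Lyu and Lyu \cite{LL} treat Laguerre-type and Jacobi-type weights with exponents greater than $-1$, also with singularities of jump or root type.

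The main use of ladder equations is to produce differential equations. For $s\ge0$ we consider the following property of the step-line polynomials.
\begin{quote}
$(D_s)$\quad There is a $d$ such that, for all large $n$, $P_n$ is annihilated by a nonzero operator $\sum_{h=0}^s a_h(x;n)\partial^h$, where $\partial=d/dx$ and the $a_h$ are polynomials in $x$ of degree at most $d$.
\end{quote}
Nothing is assumed about the dependence on $n$.

Define $\langle u',p\rangle=-\langle u,p'\rangle$, and let $f=(f_1,\ldots,f_r)$ be the row of formal series $f_k=\sum_{i\ge0}\langle u_k,t^i\rangle x^{-i-1}$. We call the system \emph{semiclassical} if $(\phi u_k)'=\sum_l\psi_{kl}u_l$ for all $k$, with polynomials $\phi\ne0$ and $\psi_{kl}$. Equivalently,
\begin{equation}\label{pearson}
f'=b-fC
\end{equation}
for a rational row $b$ and a rational matrix $C$. For $r=1$ the functional is \emph{Laguerre-Hahn} if $f$ solves a Riccati equation with rational coefficients. Differential relations for multiple orthogonal polynomials have been derived from Pearson equations in several settings; see \cite{AMR,BFM,CVA,MOS}. Our concern is the opposite direction.

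For $r=1$ it is classical that $(D_2)$ characterizes the semiclassical functionals \cite{Hahn78,Hahn83,Maroni}, and that Laguerre-Hahn functionals satisfy $(D_4)$ \cite{Magnus}. The conjecture that $(D_4)$ implies the Laguerre-Hahn property goes back to Magnus \cite{Magnus}, and it is recorded as open in the 2026 papers \cite{KMR,KR}.

The aim of this paper is to free the ladder equations of \cite{FVZ} from all assumptions on the weights, and to prove converse theorems with optimal bounds on the order.

\section{Statement of the results}

\subsection{Ladder equations and compatibility conditions}

\begin{theorem}\label{thm:ladder}
Let $u_1,\ldots,u_r$ be arbitrary functionals and let $\vec n$ be a normal index with positive entries. Fix $x\in\mathbb{C}$ and numbers $c_1,\ldots,c_r$. Extend $\lambda_k=u_k'+c_ku_k$ linearly to the functions $p(t)/(x-t)$, $p$ a polynomial, by assigning any value $b_k$ to $1/(x-t)$. Put
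\begin{equation}\label{defN}
N_{\vec n}(x)=\diag(0,c_1,\ldots,c_r)+\sum_{k=1}^r\Big\langle\lambda_k,\frac{\bP(t)\bA_k(t)}{x-t}\Big\rangle .
\end{equation}
Then, at the point $x$,
\begin{equation}\label{ladder}
\bP'=N_{\vec n}\bP,\qquad \bA_l'=\bA_l\,(c_lI-N_{\vec n}),\quad l=1,\ldots,r.
\end{equation}
If $\vec m$ is another such index and the same $b_k,c_k$ are used, then
\begin{equation}\label{comp}
N_{\vec m}T_{\vec m,\vec n}=T_{\vec m,\vec n}'+T_{\vec m,\vec n}N_{\vec n}.
\end{equation}
\end{theorem}

For example, let $u_k$ be given by a rapidly decreasing, piecewise smooth weight $w_k=e^{-v_k}$, with jumps $\omega_{k,i}$ at finitely many points $t_i$, endpoints included. Take $c_k=v_k'(x)$ and extend $\lambda_k$ by integration. Then the sum in \eqref{defN} is
\[
\sum_k\int\bP(t)\bA_k(t)\frac{v_k'(x)-v_k'(t)}{x-t}w_k(t)\,dt
+\sum_{k,i}\omega_{k,i}\frac{\bP(t_i)\bA_k(t_i)}{x-t_i},
\]
whenever the integrals converge. Without jumps, $HN_{\vec n}H^{-1}$ is the ladder matrix of \cite{FVZ}. (In the arXiv version of \cite{FVZ} the type I equations appear without the term $c_lI$; in that form they hold for $w_l\bA_l$.) If $w_k'$ is integrable only after multiplication by a polynomial $\phi$, an extension of $\lambda_k$ is obtained by splitting
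\[
\frac1{x-t}=\frac{\phi(t)}{\phi(x)(x-t)}+\frac{\phi(x)-\phi(t)}{\phi(x)(x-t)},
\]
where the last term is a polynomial in $t$.

\subsection{Converse theorems}

A rational matrix has \emph{height} at most $d$ if it equals $A/\phi$, where the polynomial $\phi$ and the entries of the polynomial matrix $A$ have degree at most $d$. The height of a differential operator is the largest height of its coefficients.

\begin{theorem}\label{thm:semi}
Suppose that the step-line indices are normal. The following are equivalent:
\begin{enumerate}
\item[(a)] the system is semiclassical;
\item[(b)] $\bP_n'=N_n\bP_n$ for all $n\ge r$, with rational matrices $N_n$ of bounded height;
\item[(c)] the same holds for infinitely many $n$;
\item[(d)] $(D_{r+1})$ holds;
\item[(e)] $(D_{2r+1})$ holds.
\end{enumerate}
Property $(D_r)$ never holds. If all indices are normal, then (b) holds with one bound for all indices with positive entries if and only if each $u_k$ is semiclassical by itself.
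\end{theorem}

For $r=1$ we can go on to the next two orders. The following theorem contains the conjecture of Magnus.

\begin{theorem}\label{thm:magnus}
Let $r=1$ and let all indices be normal. Then each of $(D_4)$ and $(D_5)$ is equivalent to the functional being Laguerre-Hahn.
\end{theorem}

The bounds $2r+1$ and $5$ cannot be raised.

\begin{theorem}\label{thm:sharp}
(i) For every $r$ there is a system with normal step-line indices that satisfies $(D_{2r+2})$ and is not semiclassical.

(ii) There is a positive measure with compact support in $\mathbb{R}$ whose orthogonal polynomials satisfy $(D_6)$ but not $(D_5)$. In particular, it is not Laguerre-Hahn.
\end{theorem}

It is often quoted from \cite{Hahn78} that the order of a differential equation for orthogonal polynomials can always be reduced to two or four; see \cite{KMR,KR}. Part (ii) shows that this is false when only the order and the degrees are assumed to be bounded. We do not use that statement. For $r\ge2$ we do not classify the systems with $(D_s)$, $s\ge2r+2$; there we have only the necessary condition in Proposition \ref{prop:matrix}.

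\subsection{Outline of the paper}

Theorem \ref{thm:ladder} is proved in Section \ref{sec:3} with a formal version of the Riemann-Hilbert problem. In Section \ref{sec:4} we convert scalar equations of order $s$ into matrix equations of order $\lfloor s/(r+1)\rfloor$, and deduce Theorem \ref{thm:semi}. Theorem \ref{thm:magnus} requires in addition that the matrix equations for different $n$ fit together; this is the subject of Section \ref{sec:5}. The two examples of Theorem \ref{thm:sharp} are in Section \ref{sec:6}.

\section{Proof of Theorem \ref{thm:ladder}}\label{sec:3}

\subsection{The formal Riemann-Hilbert matrix}\label{sec:RH}

We work with formal Laurent series in $1/x$, and $\deg$ denotes the highest exponent that occurs. For a polynomial $g$ write $\Delta g=(g(x)-g(t))/(x-t)$. Then
\begin{equation}\label{polypart}
f_kg=\langle u_k,\Delta g\rangle+\sum_{i\ge0}\langle u_k,t^ig\rangle x^{-i-1},
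\end{equation}
and the same holds with $f_k'$ and $u_k'$. Put
\[
\Phi=\begin{pmatrix}1&f\\0&I\end{pmatrix},\qquad Y=\Pi\Phi,\qquad
\Lambda=\diag(x^{|\vec n|},x^{-n_1},\ldots,x^{-n_r}).
\]
Up to constant factors, $Y$ is the expansion at infinity of the Riemann-Hilbert matrix of \cite{VGK}. Its columns are $\bP$ and $f_k\bP-\bQ_k$, so \eqref{defP} and \eqref{polypart} give
\begin{equation}\label{YG}
Y=G\Lambda,\qquad G=I+\O(1/x).
\end{equation}
Thus the polynomial $\det\Pi=\det Y$ equals $1$.

Let $\rho_0,\ldots,\rho_r$ be the rows of $\Pi^{-1}$. The rows of $Y^{-1}=\Lambda^{-1}G^{-1}$ are $\rho_0-\sum_kf_k\rho_k$ and $\rho_1,\ldots,\rho_r$. By \eqref{polypart} and \eqref{YG}, the $\rho_k$ satisfy \eqref{defA}. This gives Mahler's relation
\begin{equation}\label{mahler}
\bA_k=e_k^T\Pi^{-1},\qquad k=1,\ldots,r.
\end{equation}

\subsection{Proof of Theorem \ref{thm:ladder}}

By \eqref{YG} and \eqref{mahler},
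\begin{align*}
\Pi'\Pi^{-1}+\sum_kf_k'\,\bP\bA_k&=Y'Y^{-1}=\O(1/x),\\
\Pi e_ke_k^T\Pi^{-1}+f_k\,\bP\bA_k&=Ye_ke_k^TY^{-1}=e_ke_k^T+\O(1/x).
\end{align*}
Taking polynomial parts, we obtain the polynomial identities
\[
\Pi'\Pi^{-1}=-\sum_k\langle u_k',\Delta(\bP\bA_k)\rangle,\qquad
\Pi e_ke_k^T\Pi^{-1}=e_ke_k^T-\langle u_k,\Delta(\bP\bA_k)\rangle .
\]
Since $\langle\lambda_k,g(t)/(x-t)\rangle=b_kg(x)-\langle\lambda_k,\Delta g\rangle$, formula \eqref{defN} becomes
\begin{equation}\label{NZ}
N_{\vec n}=\Pi_{\vec n}'\Pi_{\vec n}^{-1}+\Pi_{\vec n}Z\,\Pi_{\vec n}^{-1},
\end{equation}
with $Z=\sum_k(b_ke_0+c_ke_k)e_k^T$. Now $Ze_0=0$ gives the first equation in \eqref{ladder}, and $e_l^TZ=c_le_l^T$ together with \eqref{mahler} gives the second. Finally, \eqref{comp} follows from \eqref{NZ} because $Z$ does not depend on the index. This proves Theorem \ref{thm:ladder}.

\section{Proof of Theorem \ref{thm:semi}}\label{sec:4}

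\subsection{Ladder equations of bounded height}\label{sec:gauge}

Formula \eqref{NZ} says that $\partial-N_{\vec n}=\Pi_{\vec n}(\partial-Z)\Pi_{\vec n}^{-1}$. We now use it for an arbitrary rational matrix
\[
Z=\begin{pmatrix}\zeta&b\\ \gamma&C\end{pmatrix},\qquad\zeta\text{ a scalar}.
\]
The matrices $N_{\vec n}$ and $Z$ have the same least common denominator, and $\bP'=N_{\vec n}\bP$ holds exactly when $Ze_0=0$. Define $\widehat N_{\vec n}$ by $\partial-\widehat N_{\vec n}=G^{-1}(\partial-N_{\vec n})G$. As $G^{-1}\Pi=\Lambda\Phi^{-1}$, a direct computation gives
\begin{equation}\label{Nhat}
\widehat N_{\vec n}=\Lambda\begin{pmatrix}\zeta-f\gamma&\cR\\ \gamma&C+\gamma f\end{pmatrix}\Lambda^{-1}+\Lambda'\Lambda^{-1},
\quad \cR=b+\zeta f-fC-f\gamma f-f'.
\end{equation}
For $d\ge0$ we have $\deg N_{\vec n}\le d$ if and only if $\deg\widehat N_{\vec n}\le d$.

\medskip\noindent\emph{(a) implies (b).} Take $\zeta=0$, $\gamma=0$, and $b,C$ from \eqref{pearson}. Then $\cR=0$. Up to $\O(1/x)$, the only nonzero entries of $\widehat N_{\vec n}$ are $C_{lk}x^{n_k-n_l}$. Their degrees are bounded on the step-line, and for all indices if $C$ is diagonal.

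\medskip\noindent\emph{(c) implies (a).} Let $N_n$ have height at most $d$ and denominator $\phi$. Define $Z$, now depending on $n$, by \eqref{NZ}. Then $\zeta=0$ and $\gamma=0$, and \eqref{Nhat} gives $\deg C\le d+1$ and $\deg\cR\le d-n$. So for large $n$ the triple $(\phi,\phi b,\phi C)$ consists of polynomials of degree at most $2d+1$, and
\[
\phi f'+f\,\phi C-\phi b=\O(x^{2d-n}).
\]
The triples with these properties form a decreasing sequence of finite-dimensional vector spaces, which must stabilize. For large $n$ the left side is therefore zero, and this is \eqref{pearson}.

If the bound $d$ holds for all indices, fix $k$, put $n_l=1$ for $l\ne k$, and let $n_k\to\infty$. For $l\neq k$, \eqref{Nhat} gives $\deg C_{lk}\le d+1-n_k$, so eventually $C_{lk}=0$. The preceding argument, applied to column $k$ alone, shows that $u_k$ is semiclassical. This proves the last assertion of the theorem.

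\medskip\noindent\emph{(b) implies (d).} This is an instance of the following observation.
\begin{quote}
$(*)$\quad If $s$ functions solve a first order linear system of height at most $d$, then any constant linear combination of them solves a nontrivial equation of order at most $s$, whose coefficients are polynomials of degree bounded in terms of $s$ and $d$.
\end{quote}
To see this, express the derivatives of orders $0,\ldots,s$ in terms of the $s$ functions and eliminate by Cramer's rule.

It is trivial that (b) implies (c) and that (d) implies (e). It remains to prove that (e) implies (b) and that $(D_r)$ is impossible.

\subsection{An estimate from normality}

From now on all indices lie on the step-line.

\begin{proposition}\label{prop:est}
Let $y$ be a nonzero polynomial row and $c$ a nonzero polynomial column, both of degree at most $d$. Put $\kappa=r(d+1)$ and $j_0(d)=2\kappa+2d+1$, and let $n\ge\kappa$. Then
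\begin{gather}
\deg(yG_ne_0)\ge-\kappa,\qquad \deg(e_0^TG_n^{-1}c)\ge-\kappa,\label{est1}\\
y\,T_{n+j,n}\,c\ne0\qquad\text{for all }j\ge j_0(d).\label{est2}
\end{gather}
\end{proposition}

\begin{proof}
The polynomial $p=y\bP_n=x^nyG_ne_0$ satisfies \eqref{orth} for the index with entries $n_k-d-1$. This index lies on the step-line and has size $n-\kappa$, so $p=0$ or $\deg p\ge n-\kappa$. If $p=0$, then $yY_n=y\Pi_n$ is a polynomial row whose $k$-th entry is $\O(x^{d-n_k})$ for $k\ge1$. It therefore vanishes, which contradicts $y\ne0$.

Next write $\Pi_n^{-1}c=(q_0,\ldots,q_r)^T$. By \eqref{mahler}, $\deg q_k\le n_k+d$ for $k\ge1$. The series
\[
g=q_0-\sum_kf_kq_k=x^{-n}e_0^TG_n^{-1}c
\]
has negative degree. Hence $(q_1,\ldots,q_r)\ne0$, and by \eqref{polypart} the coefficient of $x^{-i-1}$ in $g$ is $-\sum_k\langle u_k,t^iq_k\rangle$. Normality of the index of size $n+\kappa$ gives $\deg g\ge-n-\kappa$. This proves \eqref{est1}.

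Finally, $T_{n+j,n}=G_{n+j}\Lambda_{n+j}\Lambda_n^{-1}G_n^{-1}$. The diagonal matrix $\Lambda_{n+j}\Lambda_n^{-1}$ has the entry $x^j$ followed by nonpositive powers of $x$. Accordingly $yT_{n+j,n}c$ is the sum of one term of degree at least $j-2\kappa$ and $r$ terms of degree at most $2d$. This proves \eqref{est2}.
\end{proof}

The last factorization also shows that $T_{n+j,n}$ and its inverse have degree at most $j$.

\subsection{From scalar equations to matrix equations}\label{sec:ultra}

An ultrapower lets us treat a sequence of bounded height as a single rational function. Fix a free ultrafilter on $\mathbb{N}$, and identify two sequences that agree for almost all $i$, that is, on a set of the ultrafilter.

Sequences of complex numbers then form an algebraically closed field $K$. Sequences of rational functions form a differential field $\cF$ with constants $K$. The sequences of bounded height form the subfield $\cK=K(x)$. This subfield is algebraically closed in $\cF$, because a rational root of a polynomial over $\mathbb{C}[x]$ has numerator and denominator dividing two of the coefficients.

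A sequence of Laurent series whose degrees are bounded above defines, coefficient by coefficient, an element of $\hK=K((1/x))$. This map respects sums, products and derivatives, and it extends the inclusion $\cK\subset\hK$. Sequences whose degrees tend to $-\infty$ are sent to $0$.

An \emph{infinite index} is a sequence $\nu=(\nu_i)$ of integers tending to infinity. It defines $\bP_\nu\in\cF^{r+1}$, an invertible matrix $G_\nu$ over $\hK$, and, for each ordinary integer $j\ge0$, an invertible matrix $T_{\nu+j,\nu}$ over $\cK$. Proposition \ref{prop:est}, applied for each $i$, holds for $n=\nu$ and for $y,c$ with entries in $K[x]$. In particular, the entries of $\bP_\nu$ are linearly independent over $\cK$.

Let $M_\nu\subset\cF$ be the $\cK$-span of the entries of $\bP_\nu$ and of all their derivatives. Let $I_h(\nu)$ be the space of rows $y$ over $\cK$ for which $y\bP_\nu^{(h)}$ lies in the span of the entries of $\bP_\nu,\ldots,\bP_\nu^{(h-1)}$. Then
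\begin{equation}\label{Ih}
I_0(\nu)=0,\qquad I_h(\nu)\subset I_{h+1}(\nu),\qquad I_h(\nu+j)\,T_{\nu+j,\nu}=I_h(\nu).
\end{equation}

\begin{proposition}\label{prop:matrix}
Suppose that $(D_s)$ holds, and put $m=\lfloor s/(r+1)\rfloor$. Then $m\ge1$, and for all $n\ge r$ there are operators $\cL_n=\partial^m+B_{n,1}\partial^{m-1}+\cdots+B_{n,m}$, with rational matrix coefficients of bounded height, such that $\cL_n\bP_n=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\dim M_\nu\le s$ for every $\nu$.} By \eqref{est2}, no nonzero column is annihilated by all the rows $e_0^TT_{\nu+j,\nu}$, $j\ge0$. These rows therefore span $\cK^{r+1}$. So the entries of $\bP_\nu$ are combinations of finitely many of the elements $P_{\nu+j}=e_0^TT_{\nu+j,\nu}\bP_\nu$. By $(D_s)$ each $P_{\nu+j}$ generates a differential module of dimension at most $s$. Thus $M_\nu$ is finite-dimensional, and it suffices to show that $P_{\nu+j}$ generates $M_\nu$ for large $j$.

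Every proper differential submodule of $M_\nu$ is killed by a nonzero homomorphism $\varphi$ from $M_\nu$ to one of its finitely many composition factors. For each factor these homomorphisms lie in a finite-dimensional $K$-vector space, since they are the rational solutions of a linear differential system. Fix a basis in each factor. Each coordinate of $\varphi$, applied to $\bP_\nu$, gives a column over $\cK$ whose height is bounded independently of $\varphi$. At least one such column is nonzero, because the entries of $\bP_\nu$ generate $M_\nu$.

Hence there is a $d$ with the following property: if $P_{\nu+j}$ lies in a proper submodule, then $e_0^TT_{\nu+j,\nu}c=0$ for a nonzero polynomial column $c$ of degree at most $d$. By \eqref{est2} this is impossible for $j\ge j_0(d)$.

\emph{Step 2: $I_m(\nu)=\cK^{r+1}$ for every $\nu$.} Otherwise there is a polynomial column $c\ne0$ with $I_m(\nu)c=0$. Let $d$ be given. By \eqref{Ih} and \eqref{est2}, for large $j$ the space $I_m(\nu+j)$ contains no nonzero polynomial row of degree at most $d$. Since $I_h\subset I_m$ for $h\le m$, the vector $\bP_{\nu+j}$ then satisfies no nontrivial relation $\sum_{h\le m}y_h\bP^{(h)}=0$ with polynomial rows $y_h$ of degree at most $d$. The same is then true of $\bP_{\nu_i+j}$ for almost all $i$. In particular it is true of $\bP_{n(d)}$ for some integer $n(d)\ge d$.

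For the infinite index $\mu=(n(d))_d$, the entries of $\bP_\mu,\ldots,\bP_\mu^{(m)}$ are linearly independent over $\cK$. So $\dim M_\mu\ge(m+1)(r+1)>s$, contrary to Step 1.

\emph{Step 3.} Since $I_0(\nu)=0$, Step 2 gives $m\ge1$. For each $n$, choose a monic operator $\cL_n$ of order $m$ and of least height that annihilates $\bP_n$; a diagonal one always exists. If these heights tended to infinity along a sequence $\nu$, then $I_m(\nu)$ could not be all of $\cK^{r+1}$. So they are bounded.
\end{proof}

For $s=r$ the proposition shows that $(D_r)$ is impossible. For $s=2r+1$ it gives (b). The proof of Theorem \ref{thm:semi} is finished.

\section{Proof of Theorem \ref{thm:magnus}}\label{sec:5}

In this section $r=1$.

\subsection{A vector that solves two equations of second order}

Let $\nabla=\partial-N$ leave invariant a line $\ell\subset\hK^2$. In a basis with one vector on $\ell$, the matrix of $\nabla$ is triangular. Let $\delta(\nabla,\ell)\in K$ be the coefficient of $1/x$ in the difference of its two diagonal entries. A change of such a basis alters these entries by logarithmic derivatives. Hence $\delta$ is well defined up to sign and the addition of an ordinary integer.

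We use the following facts of Picard-Vessiot theory \cite[Chapters 1 and 2]{vdPS}. Over a differential field with algebraically closed constants of characteristic zero, finitely many linear equations have a Picard-Vessiot extension. It is generated by full solution spaces and has no new constants. Its Galois group $\cG$ is a linear algebraic group whose fixed field is the base field. The fixed field of the identity component $\cG^0$ is the algebraic closure of the base field in the extension. Finally, taking solution spaces gives an equivalence between the differential modules trivialized by the extension and the representations of $\cG$.

\begin{proposition}\label{prop:two}
Let $\bP\in\cF^2$ have linearly independent entries over $\cK$, and suppose that it solves no system $\bP'=N\bP$ over $\cK$. Let $\bP$ be annihilated by two different operators
\[
\cL_i=\nabla_i^2+B_i,\qquad \nabla_i=\partial-N_i,\qquad i=1,2,
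\]
with matrix coefficients over $\cK$. Suppose that, for each $i$, both $\nabla_i$ and $B_i$ leave invariant a line $\ell_i\subset\hK^2$ that is not defined over $\cK$. Then $\delta(\nabla_i,\ell_i)\in\mathbb{Q}$ for $i=1,2$.
\end{proposition}

\begin{proof}
The nonzero operator $\cL_1-\cL_2=2(N_2-N_1)\partial+\cdots$ annihilates $\bP$. By the assumptions on $\bP$, the matrix $N_2-N_1$ is neither zero nor invertible. So $N_2-N_1=gy$ for a nonzero column $g$ and a nonzero row $y$ over $\cK$. The module $M\subset\cF$ generated by the entries of $\bP$ has dimension $3$.

Take a Picard-Vessiot extension of $\hK$ for the four operators $\cL_i$, $\nabla_i$. Inside it, the solutions generate a Picard-Vessiot extension $E$ of $\cK$, with group $\cG$. Let $S_i\subset E^2$ be the four-dimensional solution space of $\cL_i$. The images of $\bP$ under the homomorphisms $M\to E$ form a three-dimensional space $S\subset S_1\cap S_2$. Since $S_1\ne S_2$, we have $S=S_1\cap S_2$.

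We work in the projective plane $\mathbb{P}(S)$ over $K$. A point $\xi$ of this plane has a \emph{direction} $E\xi\subset E^2$. We call a direction \emph{rational} if it is defined over $\cK$, or equivalently if $\cG$ fixes it. Let $X_i$ be the set of points whose direction is invariant under $\nabla_i$ and $B_i$. It is stable under $\cG$. We start with two facts.

\smallskip
(A) \emph{$\cG^0$ does not preserve each of three distinct concurrent lines of $\mathbb{P}(S)$.} If it did, it would act by scalars on a two-dimensional subspace of $S^*$. Put $\cK_0=E^{\cG^0}$. Then $M\otimes_{\cK}\cK_0$ would contain a direct sum of two isomorphic modules of rank one. So it would contain $\cK_0$-independent elements $a_1,a_2$ with $a_1'/a_1=a_2'/a_2$. But $\cK$ is algebraically closed in $\cF$, so $\cF\otimes_{\cK}\cK_0$ is a field, algebraic over $\cF$, with constants $K$. Hence $a_1/a_2\in K$, a contradiction.

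\smallskip
(B) \emph{Every point of $X_1\cap X_2$ has a rational direction.} Indeed, this direction is an eigenline of $gy$, so it is the kernel or the image of $gy$.

\smallskip
We next describe $X_i$. Suppose first that $B_i$ is a scalar matrix. Then $S_i=U_i\otimes W_i$, where $U_i\subset E^2$ is the kernel of $\nabla_i$ and $W_i\subset E$ is the kernel of the scalar operator $\partial^2+B_i$. Let $v_1,v_2$ be a basis of $U_i$. For $\xi=v_1w_1+v_2w_2$ with $w_1,w_2\in W_i$ we have
\[
\det(\xi,\nabla_i\xi)=\det(v_1,v_2)\,(w_1w_2'-w_1'w_2)=\omega_i\,q_i(\xi).
\]
Here $\omega_i\in E\setminus\{0\}$, and $q_i$ is the quadratic form over $K$ whose zeros are the pure tensors. Thus $X_i$ is a plane section of a smooth quadric. It is either a smooth conic or the union of two distinct lines $v\otimes W_i$ and $U_i\otimes w$. Moreover, some nonzero $v_0\in U_i$ has direction $\ell_i$, and the line $v_0\otimes W_i$ meets $\mathbb{P}(S)$. So $X_i$ contains a point with direction $\ell_i$.

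Suppose now that $B_i$ is not scalar. As $\ell_i$ is not rational, $B_i$ has exactly two eigenlines, and they are conjugate over a quadratic extension of $\cK$. One of them is $\ell_i$, so both are invariant under $\nabla_i$. Hence $S_i=S_i^+\oplus S_i^-$, where the summands consist of the solutions along the two eigenlines. They have dimension two and are interchanged by some element of $\cG$. If one of them lay in $S$, both would. So $X_i$ is a pair of points. These are interchanged by $\cG$, fixed by $\cG^0$, and have non-rational directions.

There are three cases.

\smallskip
\emph{Case 1: $X_1$ is a conic and $X_2=\{\xi,\bar\xi\}$ is a pair, or the reverse.} By (B), $X_2$ is disjoint from $X_1$. If $X_1$ consists of two lines meeting at $o$, then these lines and the line $o\xi$ contradict (A). If $X_1$ is smooth, then the line $\xi\bar\xi$ carries three fixed points of $\cG^0$, namely $\xi$, $\bar\xi$ and a point of $X_1$. Their polars with respect to $X_1$ contradict (A). So this case does not occur.

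\smallskip
\emph{Case 2: both sets are conics.} By (B), the point of $X_i$ with direction $\ell_i$ is not on the other conic. In particular $X_1\ne X_2$. For $\xi\in S$ we have
\begin{equation}\label{pencil}
\omega_1q_1(\xi)-\omega_2q_2(\xi)=\det(\xi,g)\,(y\xi).
\end{equation}

Suppose that $X_1$ is smooth. The right side of \eqref{pencil} is a degenerate quadratic form on $S$. So $\omega_1/\omega_2$ is a root of the nonzero polynomial $\det(zq_1|_S-q_2|_S)\in K[z]$, and it lies in $K$. The left side is then a nonzero multiple of a form over $K$ of rank at most two. By unique factorization, $y\xi$ is a multiple of a linear form over $K$. Thus $S$ contains two $K$-independent solutions $\varphi_1v$ and $\varphi_2v$, where $v\neq0$ and $yv=0$. Now
\[
\cL_1(\varphi v)=\varphi''v+2\varphi'\,\nabla_1v+\varphi\,\cL_1v,
\]
and the Wronskian of $\varphi_1,\varphi_2$ is nonzero. It follows that $\nabla_1v\in Ev$. Then $X_1$ contains a line, a contradiction. By symmetry $X_2$ is not smooth either.

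So $X_i=\Sigma_i\cup\Gamma_i$, where $\Sigma_i$ has the form $v\otimes W_i$ and $\Gamma_i$ has the form $U_i\otimes w$. The group $\cG$ acts on $S_i$ through $U_i$ and $W_i$, so it preserves each of these lines. In particular the common direction of the points of $\Sigma_i$ is rational, and the point with direction $\ell_i$ lies on $\Gamma_i$. Therefore $\Gamma_2\not\subset X_1$, and the lines $\Sigma_1,\Gamma_1,\Gamma_2$ are distinct. By (A) they are not concurrent.

Hence $\Gamma_1$ carries two distinct fixed points of $\cG$. Their directions are two distinct rational lines invariant under $\nabla_1$. Choose a basis of $\hK^2$ on these two lines such that the sum of the basis vectors lies on $\ell_1$. Since $\ell_1$ is invariant too, the matrix of $\nabla_1$ in this basis is scalar. So $\delta(\nabla_1,\ell_1)\in\mathbb{Z}$, and likewise for $i=2$.

\smallskip
\emph{Case 3: both sets are pairs.} By (B) we have four distinct fixed points of $\cG^0$. Suppose that the line through $X_1$ differs from the line through $X_2$. The two lines meet in a fixed point of $\cG$, which is none of the four points. The four points are then in general position, so $\cG^0$ acts trivially on $\mathbb{P}(S)$, contrary to (A).

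The four points are therefore collinear, and $\cG^0$ acts on the corresponding vectors by one character. Moreover $S_i^\pm/(S\cap S_i^\pm)\cong S_i/S$. Hence $\cG^0$ has the same determinant on $S_i^+$ and on $S_i^-$.

Let $v_\pm$ span the eigenlines of $B_i$ over their quadratic field of definition, which lies in both $E$ and $\hK$. Write $\nabla_iv_\pm=a_\pm v_\pm$. Then $S_i^\pm$ consists of the vectors $\varphi v_\pm$, where $\varphi$ solves an equation $\varphi''+2a_\pm\varphi'+(\cdots)\varphi=0$. The quotient of the Wronskians of these two equations is fixed by $\cG^0$, so it is algebraic over $\cK$. Its logarithmic derivative is $-2(a_+-a_-)$. Taking its norm down to $\hK$, we find that a nonzero integer multiple of $a_+-a_-$ is the logarithmic derivative of a Laurent series. Thus $\delta(\nabla_i,\ell_i)\in\mathbb{Q}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:magnus}}

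The functional is Laguerre-Hahn exactly when $\cR=0$ in \eqref{Nhat} for some rational $Z$. In that case \eqref{Nhat} shows that the matrices $N_n$ have bounded height. Then $\Pi_n'=N_n\Pi_n-\Pi_nZ$ is a system of bounded height for four functions, and $(*)$ gives $(D_4)$. Clearly $(D_4)$ implies $(D_5)$.

Now assume $(D_5)$. Semiclassical functionals are Laguerre-Hahn, so we may assume that the functional is not semiclassical. By Theorem \ref{thm:semi}(c),
\begin{equation}\label{noladder}
I_1(\nu)\ne\cK^2\qquad\text{for every infinite index }\nu.
\end{equation}
Proposition \ref{prop:matrix} provides monic operators $\cL_n$ of order two and bounded height with $\cL_n\bP_n=0$. Put $\cM_n=\Pi_n^{-1}\cL_n\Pi_n$, and call $n$ a \emph{break} if $\cM_{n+1}\ne\cM_n$.

\medskip\noindent\emph{Step 1: the breaks can be made sparse.} At a break, $\cL_n-T_{n+1,n}^{-1}\cL_{n+1}T_{n+1,n}$ is a nonzero operator of order at most one and of bounded height that annihilates $\bP_n$. So there is a $d$ such that at every break a nontrivial relation $y_1\bP_n'+y_0\bP_n=0$ holds, with polynomial rows of degree at most $d$.

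Fix $j\ge j_0=j_0(d)$. We claim that there are only finitely many $n$ for which $n$ and $n+j$ are both breaks. Otherwise such $n$ form an infinite index $\nu$. Since $I_0=0$, the spaces $I_1(\nu)$ and $I_1(\nu+j)$ contain nonzero polynomial rows $y$ and $\tilde y$ of degree at most $d$. By \eqref{Ih} and \eqref{noladder}, $\tilde yT_{\nu+j,\nu}$ is proportional to $y$. Hence $\tilde yT_{\nu+j,\nu}c=0$, where $c$ is a nonzero polynomial column of degree at most $d$ with $yc=0$. This contradicts \eqref{est2}.

It follows that the large breaks form clusters of diameter less than $j_0$, and that the gaps between successive clusters, if there are infinitely many, tend to infinity. For a cluster with first element $n'$ and last element $n''$, redefine $\cM_n=\cM_{n'}$ for $n'<n\le n''$. The new $\cL_n$ is the conjugate of $\cL_{n'}$ by $T_{n,n'}$. It annihilates $\bP_n$, and the heights stay bounded. After this change, either there are finitely many breaks, or the breaks are $\nu_1<\nu_2<\cdots$ with $\nu_{i+1}-\nu_i\to\infty$.

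\medskip\noindent\emph{Step 2: an interval without breaks.} Consider an interval of indices and a fixed operator $\cM=(\partial-Z)^2+V$, with rational $Z$ and $V$, such that
\[
\Pi_n\cM\,\Pi_n^{-1}=(\partial-N_n)^2+B_n
\]
has height at most a given constant on the interval. Then $N_n$ is given by \eqref{NZ}, and $B_n=\Pi_nV\Pi_n^{-1}$. Put $\widehat B_n=G_n^{-1}B_nG_n=\Lambda_n\Phi^{-1}V\Phi\Lambda_n^{-1}$. The degrees of $\widehat N_n$ and $\widehat B_n$ are bounded above in terms of the given constant. Here $\Lambda_n=\diag(x^n,x^{-n})$, so by \eqref{Nhat} the passage from $n$ to $n+j$ has the following effect:
\begin{enumerate}
\item[(i)] the $(0,1)$ entries of $\widehat N_n$ and $\widehat B_n$ are multiplied by $x^{2j}$;
\item[(ii)] their $(1,0)$ entries are multiplied by $x^{-2j}$;
\item[(iii)] the difference $(\widehat N_n)_{00}-(\widehat N_n)_{11}$ increases by $2j/x$.
\end{enumerate}
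If there are finitely many breaks, one operator $\cM$ serves for all large $n$. Then $(\widehat N_n)_{01}=x^{2n}\cR$ has bounded degree. So $\cR=0$, and the functional is Laguerre-Hahn.

\medskip\noindent\emph{Step 3: infinitely many breaks are impossible.} Let $\cM^{(i)}$ be the value of $\cM_n$ for $\nu_i<n\le\nu_{i+1}$. Then $\cM^{(i)}\ne\cM^{(i-1)}$. On the closed interval $\nu_i\le n\le\nu_{i+1}$, the operator $\Pi_n\cM^{(i)}\Pi_n^{-1}$ annihilates $\bP_n$, and its height is bounded independently of $i$ and $n$. Let $\delta_i^-$ and $\delta_i^+$ be the coefficients of $1/x$ in $(\widehat N_n)_{00}-(\widehat N_n)_{11}$ for this operator, at $n=\nu_i$ and at $n=\nu_{i+1}$ respectively.

At the infinite index $\nu=(\nu_i)$, the sequences $\cM^{(i-1)}$ and $\cM^{(i)}$ give two different operators $\cL_1$ and $\cL_2$ over $\cK$ that annihilate $\bP_\nu$. For $\cL_1$ we are at the right end of intervals whose lengths tend to infinity. By (ii), the $(1,0)$ entries of $\widehat N$ and $\widehat B$ have degrees tending to $-\infty$, so they vanish in $\hK$. Thus $\nabla_1$ and $B_1$ preserve the line $\ell_1=\hK\,G_\nu e_0$. For $\cL_2$ we are at the left end, and (i) shows in the same way that $\nabla_2$ and $B_2$ preserve $\ell_2=\hK\,G_\nu e_1$. By \eqref{est1}, neither line is defined over $\cK$.

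In view of \eqref{noladder}, Proposition \ref{prop:two} applies. Its conclusion for $\cL_2$ is that the class of $(\delta_i^-)$ in $K$ lies in $\mathbb{Q}$. The same argument at the infinite index $(\nu_{i+1})$, with the conclusion for $\cL_1$, shows that the class of $(\delta_i^+)$ lies in $\mathbb{Q}$. Hence $\delta_i^+-\delta_i^-$ equals one fixed rational number for almost all $i$. But (iii) gives
\[
\delta_i^+-\delta_i^-=2(\nu_{i+1}-\nu_i)\longrightarrow\infty .
\]
This contradiction proves Theorem \ref{thm:magnus}.

\section{Some examples}\label{sec:6}

The two examples below prove Theorem \ref{thm:sharp}.

\subsection{Co-recursive multiple Hermite polynomials}

Start with the weights $e^{-t^2+\alpha_kt}$ on $\mathbb{R}$, where the $\alpha_k$ are real and distinct. All indices are normal \cite[\S 23.5]{Ismail}, and $f_k'=(\alpha_k-2x)f_k+2\langle u_k,1\rangle$. Define a new system by $\tilde f_k=f_k/(1+f_1)$.

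For a polynomial $P$ put $Q_k=\langle u_k,\Delta P\rangle$ and $R_k=Pf_k-Q_k$. Conditions \eqref{orth} mean that $R_k=\O(x^{-n_k-1})$. We have
\[
(P+Q_1)\tilde f_k-Q_k=\frac{R_k+R_kf_1-R_1f_k}{1+f_1}.
\]
On the step-line $n_1\ge n_k$. So the map $P\mapsto P+Q_1$, which preserves the leading term, takes solutions of \eqref{orth} for $f$ to solutions for $\tilde f$. Since $f_k=\tilde f_k/(1-\tilde f_1)$, there is a similar map in the other direction. Hence the step-line indices of the new system are normal, and its type II polynomials are $(\Pi_n)_{00}-(\Pi_n)_{01}$.

In Section \ref{sec:gauge} we may take $\gamma=0$ and $C$ diagonal. The first two columns in $\Pi_n'=N_n\Pi_n-\Pi_nZ$ then form a closed system of bounded height for $2r+2$ functions. By $(*)$, the new system satisfies $(D_{2r+2})$.

The series $f_1$ diverges, so $h=1-\tilde f_1=1/(1+f_1)$ is transcendental over $\mathbb{C}(x)$. It satisfies
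\[
h'=(2x-\alpha_1)h-\big(2x-\alpha_1+2\langle u_1,1\rangle\big)h^2 .
\]
Thus $h^{(j)}$ is a polynomial in $h$ of exact degree $j+1$, and the derivatives of $h$ are linearly independent over $\mathbb{C}(x)$. For a semiclassical system they would lie in the span of $1,\tilde f_1,\ldots,\tilde f_r$. This proves Theorem \ref{thm:sharp}(i).

\subsection{Orthogonal polynomials built on the Fibonacci numbers}

The next construction runs the Euclidean algorithm on the exponents of a sparse polynomial. It was suggested by the continued fraction of Davison \cite{Dav}.

Let $F_1=F_2=1$, $F_3=2,\ldots$ be the Fibonacci numbers and $\tau=(\sqrt5-1)/2$. Then $\tau+\tau^2=1$ and $\tau-\tau^3=\tau^2$. For $x=z+z^{-1}$ and $n\in\mathbb{Z}$ put
\[
\sigma_n(x)=\frac{z^n-z^{-n}}{z-z^{-1}},\qquad
p_{j,n}=\sigma_n-\tau^2\sigma_{n-2F_j}-\tau\sigma_{n-2F_{j+1}}.
\]
For $n\ge1$, $\sigma_n$ is the monic Chebyshev polynomial of the second kind of degree $n-1$. Also $\sigma_{-n}=-\sigma_n$ and $xp_{j,n}=p_{j,n+1}+p_{j,n-1}$. Define
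\begin{equation}\label{fib}
P_0=1,\qquad P_{n-1}=p_{j,n}\quad\text{for }F_{j+1}<n\le F_{j+2},\quad j\ge1 .
\end{equation}
Then $P_{n-1}$ is monic of degree $n-1$, and $P_1=x$.

\medskip\noindent\emph{Orthogonality.} With $m=F_{j+2}$ and $a=F_{j+1}-F_j$ we have
\[
p_{j,m+i}=\sigma_{m+i}-\tau^2\sigma_{a+i}+\tau\sigma_{a-i},\qquad
p_{j+1,m+i}=\sigma_{m+i}+\tau^2\sigma_{a-i}+\tau\sigma_{m-i}.
\]
Since $\tau-\tau^3=\tau^2$, it follows that
\begin{equation}\label{reflect}
p_{j+1,m+i}=p_{j,m+i}+\tau\,p_{j,m-i},\qquad i\in\mathbb{Z}.
\end{equation}
Let $F_{j+1}<n\le F_{j+2}$. Then $p_{j,n-1}=\theta P_{n-2}$, where $\theta=1$ if $n-1>F_{j+1}$. If $n-1=F_{j+1}$, then $\theta=2$ for $j=1$, and $\theta=1+\tau$ for $j\ge2$ by \eqref{reflect} with $i=0$. Next, $p_{j,n+1}=P_n$ if $n<F_{j+2}$. If $n=F_{j+2}$, then $p_{j,n+1}=P_n-\tau p_{j,n-1}$ by \eqref{reflect} with $i=1$. In all cases
\[
xP_{n-1}=P_n+\beta_{n-1}P_{n-2},\qquad \beta_{n-1}\in\{\theta,(1-\tau)\theta\}.
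\]
The $\beta_n$ are positive and bounded. By Favard's theorem, the $P_n$ are orthogonal with respect to a positive measure with compact support.

\medskip\noindent\emph{An equation of order six.} The operator $\mathcal{D}=(x^2-4)\partial^2+3x\partial+1$ satisfies $\mathcal{D}\sigma_n=n^2\sigma_n$. For $n,j$ as in \eqref{fib} we therefore have
\[
\big(\mathcal{D}-n^2\big)\big(\mathcal{D}-(n-2F_j)^2\big)\big(\mathcal{D}-(n-2F_{j+1})^2\big)P_{n-1}=0 .
\]
The coefficients have degree at most six, so $(D_6)$ holds.

\medskip\noindent\emph{No equation of order five.} Take $n=2F_j+\lfloor F_j/4\rfloor$, which lies in the range of \eqref{fib} for large $j$. Then $P_{n-1}$ is a combination, with nonzero coefficients, of the six functions $z^k/(z-z^{-1})$ with
\[
k=\pm n,\quad \pm(n-2F_j),\quad \pm(n-2F_{j+1}).
\]
After division by $F_j$ these exponents tend to the six distinct numbers $\pm\frac94$, $\pm\frac14$, $\pm(\frac14-2\tau)$. So their mutual distances tend to infinity.

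Let $L$ be an operator of order at most five, with polynomial coefficients of degree at most $d$, such that $LP_{n-1}=0$. Since $\partial=z(z-z^{-1})^{-1}\,d/dz$, we have
\[
L\Big(\frac{z^k}{z-z^{-1}}\Big)=\frac{z^k\rho_k(z)}{(z-z^{-1})^{11}},
\]
where $\rho_k$ is a Laurent polynomial whose exponents are bounded in terms of $d$ alone. For large $j$ the six numerators have no monomial in common, so each of them vanishes. Then $L$ has six linearly independent solutions, and $L=0$. Hence $(D_5)$ fails, and by Theorem \ref{thm:magnus} the measure is not Laguerre-Hahn. This proves Theorem \ref{thm:sharp}(ii).

\end{document}
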